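# Algebraic Modular Frobenius Manifolds

Claude

*Autonomous unpublished manuscript*

**Abstract.** Morrison and Strachan classified, in dimensions three and four, the semi-simple modular Frobenius manifolds whose prepotential is polynomial in every flat coordinate but the last. We give the classification in every dimension, with "polynomial" weakened to "algebraic". The $N$-dimensional solutions correspond to Hurwitz classes of $N$-tuples of reflections which generate an irreducible Weyl group of rank $N-2$ and whose product fixes no non-zero vector. Up to a Möbius transformation, semi-simplicity and modularity are equivalent, so only one of them need be assumed. There are finitely many solutions in each dimension, and finitely many polynomial ones altogether.

## 1. Introduction

A restriction on the functional form of a solution of the WDVV equations tends to bring a reflection group with it. By Hertling's theorem [H], semi-simple polynomial solutions with positive degrees come from finite Coxeter groups. For algebraic solutions Dubrovin proposed a correspondence with certain conjugacy classes in these groups; see [Di, DLM].

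Morrison and Strachan [MS1, MS2] posed the corresponding problem for solutions with modular symmetry, where one coordinate $\tau$ enters transcendentally. They solved it for $N=3,4$, assuming semi-simplicity and polynomial dependence on the other coordinates. They also conjectured that there are finitely many such solutions in all, proposed allowing rational dependence, and observed that every known example is governed by a third-order system. The principal known families are:

- the manifolds of Saito and Satake attached to elliptic root systems of codimension one [Sai, Sat], which are polynomial and include examples from orbifold quantum cohomology [ST];
- Bertola's Jacobi group manifolds of types $A$ and $B$ [B], which are rational and related to Dubrovin's genus one Hurwitz spaces [D1] (see [R] for recent formulae).

In this paper the prepotential may be any algebraic function of the coordinates other than $\tau$, with arbitrary holomorphic dependence on $\tau$. Theorem 3 classifies the semi-simple solutions of this kind in all dimensions and shows that they are exactly the transforms of the modular ones. Non-crystallographic groups do not occur. The finiteness conjecture and the third-order property are deduced in Sections 6 and 7.

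The solutions are built by applying Dubrovin's Hurwitz space construction [D1], in the variational form used by Shramchenko [Sh], to the Prym varieties of Kanev [Ka] and Donagi [Do]. The converse uses a property of finite braid orbits that goes back to Dubrovin and Mazzocco [DM], Michel [Mi] and Stefanov [St]. The new steps are to derive semi-simplicity from modularity, and to derive both a finite braid orbit and the crystallographic condition from the algebraicity of the level sets of $\tau$.

## 2. Modular Frobenius manifolds

### 2.1 Frobenius manifolds of charge one

Let $N=\ell+2\ge3$, and let $(z,z)=\eta_{\alpha\beta}z^\alpha z^\beta$ be a non-degenerate form on $Z=\mathbb C^\ell$. We consider solutions of the WDVV equations of the form
$$F=\tfrac12u^2\tau+\tfrac12u(z,z)+f(z,\tau),\qquad E=u\partial_u+\sum_\alpha d_\alpha z^\alpha\partial_{z^\alpha},\qquad Ef=2f.\tag{1}$$
As in [MS2], the $d_\alpha$ are rational, $0<d_\alpha<1$, and $d_\alpha+d_\beta=1$ whenever $\eta_{\alpha\beta}\ne0$. The metric is $\eta=2\,du\,d\tau+(dz,dz)$ and the unity is $e=\partial_u=\operatorname{grad}\tau$. The function $f$ is a holomorphic germ, whose base point may be moved. We write $t=(u,z,\tau)$ and $U=E\circ$.

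We call $F$ semi-simple if the algebra at a generic point is so. The following facts are from [D1, Lecture 3]. In the semi-simple case the eigenvalues $\lambda_1,\dots,\lambda_N$ of $U$ are local coordinates, and with $\partial_i=\partial/\partial\lambda_i$,
$$\partial_i\circ\partial_j=\delta_{ij}\partial_i,\qquad e=\sum\partial_i,\qquad E=\sum\lambda_i\partial_i,\qquad \eta=\sum(\partial_i\tau)\,d\lambda_i^2.\tag{2}$$
Conversely, let $\tau(\lambda_1,\dots,\lambda_N)$ satisfy $e\tau=E\tau=0$ and $\psi_i^2:=\partial_i\tau\neq0$. Put $\gamma_{ij}=\partial_j\psi_i/\psi_j$. If $\partial_k\gamma_{ij}=\gamma_{ik}\gamma_{kj}$ for distinct $i,j,k$, then $\eta$ is flat and (2) is a Frobenius structure. For a vector field $\xi=\sum\varphi_i\psi_i^{-1}\partial_i$,
$$\partial_j\varphi_i=\gamma_{ij}\varphi_j\ \ \text{for all } i\ne j\quad\Longrightarrow\quad\nabla_{\partial_i}\xi=(e\varphi_i)\,\psi_i^{-1}\partial_i.\tag{3}$$

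Dubrovin's inversion [D1, Appendix B] and the translations of $\tau$ generate an action of $SL(2,\mathbb C)$ on the solutions (1):
$$\hat\tau=\frac{a\tau+b}{c\tau+d},\quad \hat z=\frac z{c\tau+d},\quad \hat u=u+\frac{c\,(z,z)}{2(c\tau+d)},\quad \hat f=\frac f{(c\tau+d)^2}-\frac{c\,(z,z)^2}{8(c\tau+d)^3}.\tag{4}$$
It preserves $\circ$, $e$ and $E$, and divides $\eta$ by $(c\tau+d)^2$.

For a non-constant function $J(\tau)$, the formula for a conformal change of metric gives
$$\operatorname{Ric}\big(J'(\tau)\,\eta\big)=-\tfrac\ell2\{J,\tau\}\,d\tau^2=\tfrac\ell2\{\tau,J\}\,dJ^2,\tag{5}$$
where the braces denote the Schwarzian derivative. So $J'\eta$ is flat only if $J$ is a Möbius function.

Two semi-simple solutions are *equivalent* if their functions $\tau(\lambda_1,\dots,\lambda_N)$ agree up to a Möbius transformation, a permutation of the variables and analytic continuation.

### 2.2 The algebraic ansatz

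**Definition 1.** A solution (1) is *of algebraic type* if $P(z,f;\tau)=0$ for a non-zero polynomial $P$ in $(z,f)$ with coefficients holomorphic in $\tau$. It is *modular* if $\tau$ lies in the upper half plane $\mathbb H$ and a single such $P$, with coefficients holomorphic on $\mathbb H$, annihilates all the $SL(2,\mathbb Z)$-transforms of $f$.

If $f$ is rational in $z$ with coefficients meromorphic on $\mathbb H$, modularity means that $F$ is fixed by a subgroup of finite index in $SL(2,\mathbb Z)$.

**Definition 2.** An *elliptic tuple* is a sequence $\mathbf s=(s_1,\dots,s_{\ell+2})$ of reflections of a Euclidean space $V$ of dimension $\ell$ such that:

1. the $s_i$ generate a finite irreducible group $W$;
2. $1$ is not an eigenvalue of $w=s_1\cdots s_{\ell+2}$.

It is *crystallographic* if $W$ is a Weyl group. Tuples are *equivalent* if they are related by isometries and Hurwitz moves $(s_i,s_{i+1})\mapsto(s_{i+1},s_{i+1}s_is_{i+1})$.

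Section 4 attaches a semi-simple solution $F_{\mathbf s}$ to every elliptic tuple. Its degrees are such that the numbers $e^{2\pi id_\alpha}$ are the eigenvalues of $w$.

**Theorem 3.** *For a solution $F$ of algebraic type, the following are equivalent:*

*(a) $F$ is semi-simple;*

*(b) some $SL(2,\mathbb C)$-transform of $F$ is modular;*

*(c) some $SL(2,\mathbb C)$-transform of $F$ is isomorphic to a germ of $F_{\mathbf s}$, for a crystallographic elliptic tuple $\mathbf s$.*

*The map $\mathbf s\mapsto F_{\mathbf s}$ is a bijection from equivalence classes of crystallographic elliptic tuples to equivalence classes of such solutions. In particular there are finitely many classes in each dimension.*

## 3. Modularity and semi-simplicity

**Lemma 4.** *If $F$ is not semi-simple, then near a generic point $U$ has a holomorphic eigenvalue whose gradient is null.*

*Proof.* Near a generic point the tangent algebra splits holomorphically into local algebras. Take a factor of dimension $m>1$, with projector $\pi$ and character $\chi$. Put $\lambda_*=\chi(E)$, so that $m\lambda_*=\operatorname{tr}(\pi U)$.

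Homogeneity of the multiplication gives $\nabla_XU=X\circ{}+[\nabla E,X\circ]$. Since $\pi$ commutes with all multiplications and $\nabla_X\pi$ is off-diagonal,
$$m\,X(\lambda_*)=\operatorname{tr}(\pi\nabla_XU)=\operatorname{tr}(\pi X\circ)=m\,\chi(X).$$
Hence $v=\operatorname{grad}\lambda_*$ satisfies $X\circ v=\chi(X)v$ for all $X$, and lies in the chosen factor. If $\eta(v,v)=\chi(v)$ were non-zero, $v$ would be invertible in that factor and would span it. This contradicts $m>1$. ∎

**Proposition 5.** *A modular solution is semi-simple.*

*Proof.* Suppose not, and write the eigenvalue of Lemma 4 as $\lambda_*=u+q(z,\tau)$. Its gradient satisfies $\nabla_vv=\frac12\operatorname{grad}\eta(v,v)=0$ and $v(\tau)=1$. So the integral curves of $v$ project to straight lines $z=\mathsf a\tau+\mathsf b$, where
$$(\mathsf a,\mathsf b)=(\operatorname{grad}_zq,\ z-\tau\operatorname{grad}_zq).$$
Let $\Lambda\subset Z\oplus Z$ be the Zariski closure of this set of lines. It is irreducible and is unchanged by analytic continuation of $\lambda_*$.

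Locally the lines are parametrized by a generic slice $\tau=\sigma$, on which $q$ is algebraic. Therefore $\dim\Lambda=\ell$, and the evaluation map $\Lambda\to Z$, $(\mathsf a,\mathsf b)\mapsto\mathsf a\sigma+\mathsf b$, is dominant.

The transformations (4) preserve the eigenvalues of $U$ and their gradient curves. They act on lines through the standard linear action on $Z\otimes\mathbb C^2$. By modularity, the $SL(2,\mathbb Z)$-transforms of $f$ fall into finitely many classes under analytic continuation, and hence so do their eigenvalues. Thus $\Lambda$ has a finite $SL(2,\mathbb Z)$-orbit. Its stabilizer is Zariski closed, so it is the whole of $SL(2,\mathbb C)$.

The unipotent elements fixing $\sigma$ act on lines by
$$z(\tau)\mapsto z(\tau)+c\,(\tau-\sigma)\,z(\sigma),\qquad c\in\mathbb C.$$
So the generic fibre of $\Lambda\to Z$ has positive dimension, contradicting $\dim\Lambda=\ell$. ∎

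**Remark.** Invariance under the inversion alone would not suffice. The solution $f=(z,z)^2/8(\tau-i)$ is a transform of $f=0$. It is fixed by the inversion and is not semi-simple.

## 4. Solutions of the WDVV equations

### 4.1 Galois coverings

Let $g_1,\dots,g_n\in O(V)$ generate a finite group $W$, and suppose that their product fixes no non-zero vector. Given $n$ points of $\mathbb C$ and a standard system of loops, they define a Galois covering $\lambda:C\to\mathbb P^1$ with group $W$.

The space $K=H^1(C,V)^W$ is the first cohomology of the sheaf $(\lambda_*V)^W$ on $\mathbb P^1$. This sheaf has $H^0=H^2=0$ and zero stalk at infinity, so its Euler characteristic gives
$$\dim K=\sum_i\operatorname{codim}V^{g_i}-\dim V.\tag{6}$$
By a *form* we mean a $W$-equivariant meromorphic $1$-form on $C$, with values in $V_{\mathbb C}$ and without residues. By Hodge theory the holomorphic forms make up a space of dimension $\frac12\dim K$.

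Now take an elliptic tuple $\mathbf s$, and let the branch points vary in
$$Y=\{(\lambda_1,\dots,\lambda_N)\in\mathbb C^N:\lambda_i\ne\lambda_j\text{ for }i\neq j\}.$$
Then $\dim K=2$. In a suitably oriented, locally constant basis $A,B$ of $K$ there is a unique holomorphic form $\omega$ with
$$[\omega]=A+\tau B,\qquad\tau\in\mathbb H.$$
This defines a holomorphic function $\tau=\tau_{\mathbf s}$ on the universal cover of $Y$. Affine changes of $\lambda$ do not alter $C$, so $e\tau=E\tau=0$.

Call a form *normalized* if its class lies in $\mathbb CB$. Any equivariant residue-free principal parts belong to exactly one normalized form. The bilinear relation reads
$$\sum_{P\in C}\operatorname{res}_P\Big(\int\varphi,\ \varphi'\Big)=\kappa\,|W|\det([\varphi],[\varphi']),\tag{7}$$
where $\kappa\ne0$ is constant and the determinant is taken in the basis $A,B$.

Choose a point $P_i$ over $\lambda_i$, a unit root $r_i$ of the reflection fixing $P_i$, and a parameter $x_i=\sqrt{\lambda-\lambda_i}$. By equivariance, a form regular at $P_i$ has an expansion
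$$\varphi=(\varphi_i\,r_i+O(x_i))\,dx_i,\qquad\varphi_i\in\mathbb C.$$
Let $\Omega^j$ be the normalized form with principal part $r_j\,dx_j/x_j^2$ at $P_j$ and no poles off the orbit of $P_j$. By (7), $\Omega^j_i=\Omega^i_j$ and $[\Omega^j]=\omega_jB/2\kappa$.

**Lemma 6.** *Let $\varphi$ be a family of forms, regular at $P_j$, whose principal parts and $A$-component do not depend on $\lambda_j$. Then, differentiating at fixed $\lambda$,*
$$\partial_j\varphi=\tfrac12\varphi_j\,\Omega^j.\tag{8}$$
*In particular $\partial_j\tau=\omega_j^2/4\kappa$, and this does not vanish identically.*

*Proof.* Since $\partial_jx_j=-1/2x_j$, both sides of (8) are normalized forms with the same principal parts. Taking classes for $\varphi=\omega$ gives the formula for $\partial_j\tau$.

By irreducibility, $(\omega,r_j)\ne0$. Near $P_j$ it is the differential of an odd power series in $x_j$. Applying $\partial_j$ to the lowest term that is not identically zero shows that $\partial_j\omega\not\equiv0$. Hence $\omega_j\not\equiv0$ by (8). ∎

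### 4.2 Flat coordinates

**Proposition 7.** *The function $\tau_{\mathbf s}$ defines, through (2), a Frobenius manifold with a prepotential $F_{\mathbf s}$ of the form (1). The numbers $e^{2\pi id_\alpha}$ are the eigenvalues of $w$.*

*Proof.* By Lemma 6, $\psi_i=\omega_i/2\sqrt\kappa$ and $\gamma_{ij}=\frac12\Omega^j_i$. Applying (8) to $\Omega^j$ gives $\partial_k\gamma_{ij}=\gamma_{ik}\gamma_{kj}$. So (2) is a Frobenius structure.

Fix a point $P_\infty$ over infinity. Its stabilizer is generated by a conjugate of $w$. Choose an eigenbasis $v_\alpha$ for this element, with dual basis $v^\alpha$. As $1$ is not an eigenvalue, there are unique rational $d_\alpha\in(0,1)$ for which $v_\alpha\lambda^{-d_\alpha}$ is equivariant near $P_\infty$. Define $z^\alpha$ by
$$\omega=d\sum_\alpha v_\alpha\lambda^{-d_\alpha}\big(z^\alpha+O(\lambda^{-1})\big).$$
Rescaling $\lambda$ shows that $Ez^\alpha=d_\alpha z^\alpha$.

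Let $\varphi^\alpha$ be the normalized form with principal part $d(v^\alpha\lambda^{d_\alpha})$ at $P_\infty$ and no poles off the orbit of $P_\infty$. Since $d_\alpha<1$, a translation of $\lambda$ does not change this principal part, so $e\varphi^\alpha_i=0$. By (8), $\partial_j\varphi_i^\alpha=\gamma_{ij}\varphi_j^\alpha$. Relation (7) for the pair $\varphi^\alpha,\Omega^i$, together with (8), gives
$$\partial_iz^\alpha=-\omega_i\varphi^\alpha_i/4d_\alpha.$$
So $\operatorname{grad}z^\alpha$ is flat, by (3).

The residue theorem applied to $(\varphi,\varphi')/d\lambda$ gives
$$\sum_i\varphi_i^\alpha\varphi_i^\beta=4d_\alpha d_\beta\,(v^\alpha,v^\beta),\qquad\sum_i\omega_i\varphi_i^\alpha=\sum_i\omega_i^2=0.$$
Thus $\eta^{-1}(dz^\alpha,dz^\beta)=\kappa(v^\alpha,v^\beta)$ is non-degenerate, while $d\tau$ is null and orthogonal to the $dz^\alpha$. There is therefore a flat function $u$, unique up to a constant, with $\eta=2\,du\,d\tau+(dz,dz)$. Since $\mathcal L_E\eta=\eta$, the constant can be chosen so that $Eu=u$.

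Finally, monomials of order at most two in $(z,\tau)$ have degree less than $2$. The quadratic ambiguity in $f$ can thus be fixed so that $Ef=2f$. ∎

### 4.3 Weyl groups

For a non-constant function $J(\tau)$ put
$$x=u-\frac{J''}{4J'}\,(z,z),\qquad y=\sqrt{J'}\,z.\tag{9}$$
If $\hat J(\hat\tau)=J(\tau)$, then (4) gives $\hat x=x$ and $\hat y=\pm y$.

**Proposition 8.** *Let $\mathbf s$ be crystallographic, with root lattice $Q_0$, and let $A,B$ be a basis of $H^1(C,Q_0)^W$. Then $F_{\mathbf s}$ is modular, and $f$ is algebraic over $\mathbb C(J,J',J'')(z)$, where $J$ is the elliptic modular function.*

*Proof.* By the Riemann existence theorem, $C$ depends algebraically on the $\lambda_i$. The identity component of $(\operatorname{Jac}C\otimes Q_0)^W$ is the elliptic curve of modulus $\tau$. Hence $J(\tau)$ is an algebraic function of the $\lambda_i$.

Write $\omega=\varpi\,\omega^0$, where the holomorphic form $\omega^0$ depends algebraically on the $\lambda_i$. The identity $4\kappa\,\partial_iJ=J'\varpi^2(\omega^0_i)^2$ shows that $J'\varpi^2$ is algebraic, and hence so are the $y^\alpha$. Computing $J'\eta(E,\cdot)$ in the two coordinate systems gives
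$$\sum_i\lambda_i\,\partial_iJ\,d\lambda_i=x\,dJ+\sum_{\alpha,\beta}d_\alpha\eta_{\alpha\beta}\,y^\alpha dy^\beta,$$
so $x$ is algebraic too.

The functions $(x,y,J)$ are local coordinates. Therefore the $\lambda_i$ are roots of a polynomial over $\mathbb C[x,y,J]$, which may be taken even in $y$. Its coefficients are $SL(2,\mathbb Z)$-invariant elements of $k[u,z]$, where $k=\mathbb C(J,J',J'')$. The field $k$ is closed under differentiation, by the Schwarzian equation for $J$.

The third derivatives of $F$ are the components of $\sum(\partial_i\tau)d\lambda_i^3$. Three applications of Euler's identity recover $f$ from them, because $2-d_\alpha-d_\beta>0$. So $f$ is a fixed rational expression in $z$, the $\lambda_i$ and their first derivatives. The same polynomial and the same expression serve for every $SL(2,\mathbb Z)$-transform. There are finitely many choices of roots, so all the transforms of $f$ satisfy one equation over $k(z)$. ∎

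## 5. Periods and the classification

### 5.1 The monodromy tuple

Let $F$ be any semi-simple solution (1). We recall from [D2, Lecture 5] that the metric
$$g_\lambda=\sum_i\frac{\partial_i\tau}{\lambda_i-\lambda}\,d\lambda_i^2$$
is flat. Normalize its affine functions $p(t,\lambda)$ by $(e+\partial_\lambda)p=0$. Their $\eta$-gradients $\xi$ are the solutions of the compatible system
$$(U-\lambda)\partial_\lambda\xi=D\xi,\qquad\nabla_X\xi=-X\circ\partial_\lambda\xi,\qquad D=1-\nabla E.\tag{10}$$
The non-degenerate form $\langle\xi,\xi'\rangle=\eta((U-\lambda)\xi,\xi')$ is constant on solutions.

Here $D$ has eigenvalues $0,\,1-d_\alpha,\,1$ and kernel $\mathbb Ce$. The field $e=\operatorname{grad}\tau$ is a null solution, and $\langle\xi,e\rangle=(E+\lambda\partial_\lambda)p$. Let $\mathcal P$ be the $N$-dimensional space of those $p$ for which this vanishes. Then
$$\mathcal V=\mathcal P/(\mathbb C+\mathbb C\tau)$$
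is a non-degenerate quadratic space of dimension $\ell$. Continuation in $\lambda$ around the points $\lambda_i$ acts on $\mathcal V$ and defines the *monodromy tuple* of $F$. Under continuation along a loop in $Y$, this tuple changes by the Hurwitz action of the corresponding braid.

**Lemma 9.**

*(i) The monodromy tuple consists of orthogonal reflections. Their product has eigenvalues $e^{2\pi id_\alpha}$.*

*(ii) For $p\in\mathcal P$, the function $\partial_\lambda p$ is $O(|\lambda-\lambda_i|^{-1/2})$ at $\lambda_i$ and $O(|\lambda|^{-1-\epsilon})$ at infinity, for some $\epsilon>0$. It vanishes identically only if $p\in\mathbb C+\mathbb C\tau$.*

*(iii) The transformations (4) do not change the tuple, up to isometry.*

*(iv) The monodromy tuple of $F_{\mathbf s}$ is $\mathbf s$.*

*Proof.* (i) The residue of (10) at $\lambda_i$ has rank one, and its trace is $-\frac12$ because $D-\frac12$ is skew. The local monodromy is thus an orthogonal reflection. It fixes $e$, so it descends to a reflection of $\mathcal V$. The eigenvalues at infinity are read off from $D$, and passing to $\mathcal V$ removes the two that equal $1$.

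(ii) We have $\partial_\lambda p=-\eta(\xi,e)$, and the first estimate follows from the local exponents. Modulo $e$, the system (10) has negative exponents at infinity, so $\xi \bmod e$ is $O(|\lambda|^{-\epsilon})$. The condition $\langle\xi,e\rangle=0$ says that
$$\lambda\,\eta(\xi,e)=\eta(\xi,E),\tag{11}$$
and the right side depends only on $\xi \bmod e$. This gives the second estimate. If $\partial_\lambda p\equiv0$, then $D\xi=0$, so $\xi\in\mathbb Ce$.

(iii) The metric $g_\lambda$ is divided by $(c\tau+d)^2$, and $\tau$ is a null affine function for it. The coordinate change (4), applied to $g_\lambda$, shows that $p\mapsto p/(c\tau+d)$ is an isometry from $\mathcal P$ to $\hat{\mathcal P}$. It commutes with continuation in $\lambda$.

(iv) For $v\in V_{\mathbb C}$ put $p=\int_{P_\infty}^P(\omega,v)$ and $p^j=\int_{P_\infty}^P(\Omega^j,v)$. By (8), $\partial_jp=\frac12\omega_jp^j$ and $\partial_kp^j=\gamma_{jk}p^k$ for $k\ne j$. Both $p$ and $p^j$ are annihilated by $e+\partial_\lambda$, so (3) gives the second equation in (10). Scale invariance gives $(E+\lambda\partial_\lambda)p=0$, which yields the first equation and shows that $p\in\mathcal P$. The resulting map $V_{\mathbb C}\to\mathcal V$ is injective and intertwines the monodromies. It is an isomorphism by dimension. ∎

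### 5.2 The level sets of $\tau$

From now on $F$ is semi-simple and of algebraic type. Let $k$ be the field of meromorphic germs in $\tau$. The $N$ functions $\lambda_i$ are algebraic over $k(u,z)$, so they satisfy a relation
$$R(\lambda_1,\dots,\lambda_N;\tau)=0$$
that is polynomial in the $\lambda_i$. After factorizing over $\bar k$ and moving the base point, we may assume that $R$ is absolutely irreducible, with holomorphic coefficients one of which equals $1$.

For $\sigma$ outside a discrete set, $R(\,\cdot\,;\sigma)$ is irreducible, by the Bertini–Noether theorem. Let $X_\sigma\subset Y$ be the smooth part of its zero set. This is the algebraic hypersurface extending the level set $\tau=\sigma$.

**Lemma 10.** *For $\sigma$ outside a discrete set, a subgroup of finite index in $\pi_1(X_\sigma)$ is represented by loops along which the germ $\tau(\lambda_1,\dots,\lambda_N)$ continues analytically, with all $\partial_i\tau\ne0$, and returns to itself.*

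*Proof.* Take a square-free polynomial over $k[u,z]$ satisfied by all the $\lambda_i$. Exclude those $\sigma$ at which its coefficients have poles, or its leading coefficient or discriminant vanishes identically. The $\lambda_i$, as germs in all $N$ variables, then continue along every path in a Zariski open part of the hyperplane $\tau=\sigma$. They become single-valued on a connected finite covering $O$ of that part.

Remove from $O$ the zeros of the $\lambda_i-\lambda_j$ and of the Jacobian $\partial(\lambda_1,\dots,\lambda_N)/\partial(u,z,\tau)$. After further shrinking, $O$ is a finite unramified covering of a Zariski open subset $X'\subset X_\sigma$. Loops in $X'$ which lift to loops in $O$ have the required property, and $\pi_1(X')\to\pi_1(X_\sigma)$ is onto. ∎

**Proposition 11.** *The monodromy tuple of $F$ has a finite Hurwitz orbit, up to isometry.*

*Proof.* Let $\mathcal B$ be the Zariski closure of the curve $\sigma\mapsto R(\,\cdot\,;\sigma)$ in the space of polynomials. It is irreducible. It is not a point, since the $\lambda_i$ are independent over $\mathbb C$.

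*Case I: $\dim\mathcal B=1$.* Let $J(\tau)$ be a non-constant coefficient of $R$. The $\lambda_i$ and the coefficients of $R$ generate a field of transcendence degree $N$, so $J$ is an algebraic function of the $\lambda_i$. The metric $J'\eta=\sum\partial_iJ\,d\lambda_i^2$ is then algebraic. By (5), so is $S=\{\tau,J\}$.

Pass to a finite unramified covering of a Zariski open subset of $Y$ on which $J$ and $S$ are regular and all $\partial_iJ\neq0$. There $\tau$ is a ratio of two solutions of $d^2\phi/dJ^2+\frac12S\phi=0$. It continues meromorphically along every loop and returns as a Möbius transform of itself. The loops can be chosen to avoid its poles. By Lemma 9(iii), a subgroup of finite index in $\pi_1(Y)$ fixes the tuple up to isometry.

*Case II: $\dim\mathcal B\ge2$.* By Lemma 10, it suffices to show that $\pi_1(X_\sigma)$ has image of finite index in $\pi_1(Y)$. We use an argument familiar from the theory of Shafarevich maps [Ko].

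Over a Zariski open set $\mathcal B^\circ\subset\mathcal B$, the polynomials are irreducible and the smooth parts of their zero sets in $Y$ form a topological fibre bundle [V]. Choose a generic $\sigma$, so that $X_\sigma$ is a fibre, and a point $y_0\in X_\sigma$. Passing through $y_0$ is one condition on $\mathcal B$. So $X_\sigma$ belongs to a non-constant subfamily $\mathcal X\to T$, over a smooth connected curve $T$, all of whose members contain $y_0$.

The group $\pi_1(\mathcal X)$ is generated by $\pi_1(X_\sigma)$ and by loops in the section $T\times\{y_0\}$. The map $\mathcal X\to Y$ contracts this section. It is also a dominant morphism of smooth connected varieties, so the image of $\pi_1(\mathcal X)$ has finite index. ∎

### 5.3 Proof of Theorem 3

Propositions 8 and 5 give (c)$\Rightarrow$(b)$\Rightarrow$(a). Assume (a), and let $\mathbf s$ be the monodromy tuple. By Proposition 11, Lemma 9(i) and Lemma 16 of the Appendix, $\mathbf s$ generates a finite group $W$ acting on a Euclidean real form $V$ of $\mathcal V$. Let $C$ be the corresponding covering.

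*The tuple is elliptic.* Define an equivariant $1$-form $\omega$ on $C$ by $(\omega,p)=\partial_\lambda p\,d\lambda$ for $p\in\mathcal V$. By Lemma 9(ii) it is holomorphic, and for generic $t$ it has a non-zero component in every irreducible summand of $V$. Each summand therefore contributes at least $2$ to $\dim K$. But $\dim K=2$ by (6), so $V$ is irreducible.

*The solution is $F_{\mathbf s}$.* Continuation along a closed cycle of $C$ acts trivially on $\mathcal V$, so it changes each $p\in\mathcal P$ by an element of $\mathbb C+\mathbb C\tau$. Hence
$$[\omega]=A'+\tau B'$$
with locally constant $A',B'\in K_{\mathbb C}$. This class is proportional to $A+\tau_{\mathbf s}B$, and $\tau_{\mathbf s}$ is not constant. So $A'$ and $B'$ are independent, and $\tau$ is a Möbius transform of $\tau_{\mathbf s}$.

*The group is crystallographic.* By Lemma 16, $V$ is defined over a totally real number field $L$. Each embedding $\theta:L\to\mathbb R$ gives a representation $V^\theta$ of $W$, and an elliptic tuple $\mathbf s^\theta$ with the same curves $C$.

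The loops of Lemma 10 preserve $\mathbf s$ up to isometry. They act on $\mathbb P(K)$ by matrices over $L$, and on the corresponding space $\mathbb P(K^\theta)$ by the conjugate matrices. The first action is trivial, because the loops fix the non-constant germ $\tau_{\mathbf s}$. So the second is trivial too.

Consequently $\tau_{\mathbf s^\theta}$ is a single-valued holomorphic map to $\mathbb H$ on a finite covering of $X_\sigma$. That covering is a quasi-projective variety, so the map is constant. This holds for generic $\sigma$, so $\tau_{\mathbf s^\theta}$ is locally a function of $\tau_{\mathbf s}$. Both define flat metrics, by Proposition 7, and (5) shows that the function is Möbius.

Lemma 9(iii) and (iv) now give $V^\theta\cong V$ for every $\theta$, so the character of $V$ is rational. If a product of two simple reflections has order $m$, its trace is $\ell-2+2\cos(2\pi/m)$. Hence $m\in\{2,3,4,6\}$, and $W$ is a Weyl group. This proves (c).

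Finally, Hurwitz moves correspond to continuing $\tau_{\mathbf s}$ and relabelling the $\lambda_i$. So $\mathbf s\mapsto F_{\mathbf s}$ is well defined on classes. We have just shown that it is onto, and it is injective by Lemma 9(iii) and (iv). ∎

## 6. Polynomial solutions and examples

We use the following results on elliptic root systems, in the form given in [Sat, Sections 2 and 3]. Suppose the affine quotient of the system by its marking is reduced. The hyperbolic extension $\widetilde W$ of its Weyl group acts properly on a domain $\widetilde{\mathbb E}\cong\mathbb C^{\ell+1}\times\mathbb H$. The invariants are freely generated over functions of $\tau$ by $\ell+1$ elements of positive degree. These identify $\widetilde{\mathbb E}/\widetilde W$ with $(\mathbb C^{\ell+1}\setminus0)\times\mathbb H$.

The system has *codimension one* if the highest degree occurs once. Satake then constructs a Frobenius structure on $\mathbb C^{\ell+1}\times\mathbb H$ whose intersection form is the invariant metric. By Saito's tables [Sai], codimension one forces $\ell\le8$.

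**Theorem 12.** *Let $f$ be polynomial in $z$, and let $F$ be semi-simple or modular. Then $F$ is equivalent to one of Satake's manifolds. In particular $N\le10$, and there are finitely many such solutions up to equivalence.*

*Proof.* By Theorem 3 we may take $\tau=\tau_{\mathbf s}$, in the basis of Proposition 8. The structure is holomorphic on $M=\mathbb C^{\ell+1}\times\Delta$ for a disc $\Delta\subset\mathbb H$. Let $\Sigma=\{\det U=0\}$. Since $\det U$ is monic in $u$, the group $\pi_1(M\setminus\Sigma)$ is generated by loops in a generic line parallel to $e$. The same holds locally at each point of $\Sigma$.

*The root system.* Choose the roots of the $s_i$ in a reduced crystallographic root system. Lift them to the elements $p_i\in\mathcal P$ which change sign around $\lambda_i$. The group $Q=\sum\mathbb Zp_i$ is stable under monodromy, so it contains the periods of the differentials $d_\lambda p_i$ on $C$. Up to a common constant factor, these periods span $\mathbb Q+\mathbb Q\tau$ over $\mathbb Q$. In particular the $p_i$ are a basis of $\mathcal P$.

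After a rescaling and a rational affine change of $\tau$, the lattice $Q$ is positive semi-definite with radical $\mathbb Z+\mathbb Z\tau$. The orbits of the $p_i$ form an elliptic root system, marked by $1$, with reduced affine quotient. The space of all affine functions of $g_0$ is its complexified hyperbolic extension. So the developing map of $g_0$ on $M\setminus\Sigma$ takes values in $\widetilde{\mathbb E}$ and has monodromy group $\widetilde W$.

*Local monodromy.* Let $t^*\in M$ have $z\ne0$. The $L^2$-norm of $\omega$ depends only on $\operatorname{Im}\tau$. By Fatou's lemma, the form defined by (10) at $t^*$ is square integrable. It is therefore holomorphic on the covering branched at the eigenvalues of $U(t^*)$. It is also non-zero: otherwise (11) would imply $\eta(\xi,e)=0$, and $E$ would be proportional to $e$.

By (6), the codimensions of the fixed spaces of the local monodromies at these eigenvalues add up to at least $N$. Each codimension is at most the rank of the set of roots whose branch points have merged there. So each such set is linearly independent in $V$, and the corresponding $p_i$ generate a finite reflection group.

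Points with $z=0$ and $u\ne0$ are not on $\Sigma$. Thus all local monodromy groups on $M^\times=M\setminus\{u=z=0\}$ are finite.

*The period map.* Let $\widehat M\to M^\times$ be the connected normal branched covering with group $\widetilde W$. Away from a subset of codimension two, the eigenvalues of $U$ at points of $\Sigma$ are distinct. There $g_0$ is holomorphic and non-degenerate in coordinates such as $(\sqrt{\lambda_1},\lambda_2,\dots,\lambda_N)$. By normality the developing map extends to an equivariant holomorphic map
$$\Pi:\widehat M\to\widetilde{\mathbb E}|_\Delta,$$
which is unramified in codimension one.

The field $E$ annihilates $\mathcal P$ and shifts the remaining affine coordinate, so it corresponds to a multiple of the Euler field of $\widetilde{\mathbb E}$. By Hartogs' theorem, the basic invariants pull back to quasi-homogeneous polynomials in $(u,z)$. They have no common zero on $M^\times$, so they define a finite map. Since $\widetilde W$ acts properly, $\Pi$ is finite too.

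By purity of the branch locus, $\Pi$ is a covering. Its target is simply connected, so it is an isomorphism. Thus $M$ is the orbit space over $\Delta$. The highest degree belongs only to $u$, so the root system has codimension one.

*The unity.* In Satake's flat coordinates, homogeneity gives $e=h(\tau)\partial_u$. Put $\tilde u=u/h$. The coefficient of $\tilde u^2$ in the intersection form evaluated on $(d\tilde u,d\tilde u)$ is a non-zero constant times $h'/h$. This must vanish, because the intersection form is affine along $e$. So $h$ is constant.

The $\lambda_i$ are characterized by $t-\lambda_ie\in\Sigma$. They therefore agree with Satake's up to a common constant factor. As $E\tau=0$, the two functions $\tau(\lambda_1,\dots,\lambda_N)$ coincide. Finiteness follows from $\ell\le8$ and Theorem 3. ∎

**Example 13.** Let $s_0,\dots,s_\ell$ be the reflections in the simple roots and the lowest root of an irreducible crystallographic root system. For any node $k$, the tuple
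$$(s_k,s_k,s_0,\dots,s_{k-1},s_{k+1},\dots,s_\ell)$$
is elliptic, because its last $\ell$ roots are independent. So every node of every extended Dynkin diagram gives a modular solution of algebraic type, and every dimension $N\ge3$ occurs.

More generally, by Lewis and Reiner [LR, Corollary 1.4], every elliptic tuple is equivalent to one consisting of a repeated reflection followed by $\ell$ reflections with independent roots.

**Example 14.** For $N=3$ there is one tuple, which gives the Chazy solution $f=-\frac{\pi i}{48}E_2(\tau)z^4$.

For $N=4$, the group is dihedral of order $2m$ with $m\in\{3,4,6\}$. Label its mirrors by $\mathbb Z/m$. The normal form is $(n,n,0,k)$, with $1\le k\le m/2$ and $\gcd(n,k,m)=1$. A Hurwitz move followed by a rotation replaces $n$ by $n-k$. If $k=m/2$, a reflection replaces $n$ by $-n$. So there is one class for each pair $(m,k)$, giving exactly six solutions:

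| $W$ | degrees $d_\alpha$ | earlier appearance |
|---|---|---|
| $A_2$ | $1/3,\ 2/3$ | rational [B] |
| $B_2$ | $1/4,\ 3/4$ | rational [B] |
| $B_2$ | $1/2,\ 1/2$ | polynomial [MS2] |
| $G_2$ | $1/6,\ 5/6$ | none known to us |
| $G_2$ | $1/3,\ 2/3$ | polynomial [MS2] |
| $G_2$ | $1/2,\ 1/2$ | polynomial [MS2] |

## 7. Modular dynamical systems

A polynomial ansatz turns the WDVV equations into ordinary differential equations for the coefficients, and the number of unknowns grows with $N$. For semi-simple solutions the order of the system does not grow, even under the algebraic ansatz.

**Proposition 15.** *Let $F$ be semi-simple and of algebraic type. Then $f$ is algebraic over $\mathbb C(J,J',J'')(z)$, where $J$ is the elliptic modular function composed with a Möbius transformation. If $f$ is polynomial in $z$, its coefficients and all their derivatives generate a field of transcendence degree at most three.*

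*Proof.* By Theorem 3 and the covariance of (9), the $\lambda_i$ are algebraic functions of $(x,y,J)$ for such a $J$. The proof of Proposition 8 then gives the first statement.

If $f$ is polynomial, its coefficients are linear combinations of its values at finitely many generic constant vectors $z$. They are thus algebraic over the differential field $\mathbb C(J,J',J'')$, and so are their derivatives. ∎

## 8. Comments

Theorem 3 reduces the list in each dimension to the Hurwitz orbits on an explicit finite set. We have enumerated these only for $N\le4$. General results on such orbits are in [LR, DL, W].

Every semi-simple solution (1) that is rational in $z$ appears in the list, but we have not determined which of the $F_{\mathbf s}$ are rational. The hypothesis $0<d_\alpha<1$, taken from [MS2], is used in Lemma 9, and the classification does not cover other degrees. The proof of Proposition 5 does not use it.

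Proposition 7 also produces Frobenius manifolds from elliptic tuples in $H_3$, $H_4$ and the remaining dihedral groups. By Section 5.3, none of these is of algebraic type.

## Appendix

We prove the statement on finite braid orbits used in Section 5.3. Results of this kind are in [DM, Mi, St], and the use of partial products and Galois conjugation follows Michel.

**Lemma 16.** *Let $s_1,\dots,s_N$ be orthogonal reflections of a non-degenerate complex quadratic space $\mathcal V$, with roots $r_i$ normalized by $(r_i,r_i)=2$. Suppose that the tuple has a finite Hurwitz orbit up to isometry, and that the eigenvalues of $w=s_1\cdots s_N$ are roots of unity different from $1$. Then:*

1. *the entries of the Gram matrix $G$ of the roots are totally real algebraic integers;*
2. *$G$ and all its Galois conjugates are positive semi-definite;*
3. *the roots span a Euclidean real form of $\mathcal V$, and the $s_i$ generate a finite group.*

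*Proof.* A vector orthogonal to all the roots is fixed by $w$, so the roots span $\mathcal V$.

Let $I$ be a set of $k$ indices. Hurwitz moves bring the $s_i$ with $i\in I$, unchanged, to the first $k$ places. Relabel the resulting tuple, and put $w_I=s_1\cdots s_k$ and $\mathcal V_I=\operatorname{span}(r_1,\dots,r_k)$.

The full twist on the first $k$ strands conjugates $s_1,\dots,s_k$ by $w_I^{\pm1}$ and fixes the other reflections. So the matrices $\big((w_I^nr_i,r_j)\big)_{i\le k<j}$ take finitely many values as $n$ varies. Two of them coincide. Hence, for some $m\geq1$, the $w_I$-stable space $\mathcal V'=(w_I^m-1)\mathcal V_I$ is orthogonal to every $r_j$ with $j>k$.

On $\mathcal V'$ we have $w_I=w$, and on $\mathcal V_I/\mathcal V'$ we have $w_I^m=1$. So all eigenvalues of $w_I$ on $\mathcal V_I$ are roots of unity.

Write the principal submatrix $G_I$ as $S+S^T$, with $S$ upper unitriangular. The product of the $k$ basic reflections on $(\mathbb C^k,G_I)$ is $\tilde w=-S^{-1}S^T$. It is the identity on the kernel of $\mathbb C^k\to\mathcal V_I$ and induces $w_I$ on the image. Its eigenvalues are therefore roots of unity, and
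$$\det G_I=\det(1-\tilde w).$$

For $k=2$ this gives $G_{ij}^2=2+\zeta+\zeta^{-1}$ for a root of unity $\zeta$, which proves the first claim. For general $k$, the matrix $\tilde w$ and its Galois conjugates are now real, with eigenvalues on the unit circle. So every principal minor of every conjugate of $G$ is non-negative. This proves the second claim, and shows that the real span of the roots is a Euclidean form of $\mathcal V$.

Let $\mathcal O$ be the ring of integers of $L=\mathbb Q(G_{ij})$. The $s_i$ preserve the finitely generated abelian group $\sum\mathcal Or_i$ and the positive definite integral form $\operatorname{Tr}_{L/\mathbb Q}(\cdot,\cdot)$ on it. So they generate a finite group. ∎
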